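# Sample reuse in adaptive importance sampling for normal random vectors: measurable integrands and optimal moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The estimator of Jourdain and Lelong fits a Gaussian shift by sample average approximation and then computes $\mathbb E(f(G))$ with the same samples. Its asymptotic normality was known under a fourth moment condition together with smoothness or monotonicity assumptions on $f$. We prove the central limit theorem, with the optimal variance, for every Borel function having exponentially weighted moments of order $(1+\sqrt{17})/2\approx2.56$. This order cannot be lowered in any dimension $d\ge3$, even for $C^\infty$ functions. When the shift has at least two components, we prove almost sure convergence under moments of order $(3+\sqrt{41})/4\approx 2.35$, and this order cannot be lowered in general either. Second moments suffice for convergence in probability.

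## Introduction

Let $G,G_1,G_2,\dots$ be independent standard normal vectors in $\mathbb R^d$, and let $f:\mathbb R^d\to\mathbb R$ be a Borel function with
$$\mathbb P(f(G)\ne0)>0.\tag{0.1}$$
For $p\ge2$, consider the condition
$$\forall\theta\in\mathbb R^d\qquad \mathbb E(|f(G)|^pe^{-\theta\cdot G})<\infty.\tag{H$_p$}$$
It becomes stronger as $p$ grows, and it holds if $f(G)$ has a moment of order larger than $p$. Set
$$M_n(\theta,f)=\frac1n\sum_{i=1}^nf(G_i+\theta)e^{-\theta\cdot G_i-|\theta|^2/2},$$
$$v^f(\theta)=\mathbb E(f^2(G)e^{-\theta\cdot G+|\theta|^2/2}),\qquad v_n^f(\theta)=\frac1n\sum_{i=1}^nf^2(G_i)e^{-\theta\cdot G_i+|\theta|^2/2}.$$
Then $M_n(\theta,f)$ has mean $\mathbb E(f(G))$ and variance $(v^f(\theta)-\mathbb E^2(f(G)))/n$. Fix a matrix $A\in\mathbb R^{d\times d'}$ of rank $d'\ge 1$. Let $\theta_\star$ and $\theta_n=\theta_n^f$ minimize $v^f$ and $v_n^f$ over its range, with $\theta_n=0$ if $v_n^f\equiv0$. By [8], Lemma 1.1 and Proposition 1.2, under (0.1) and (H$_2$) these points are well defined and
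$$\theta_n\to\theta_\star,\qquad v_n^f(\theta_n)\to v^f(\theta_\star)\qquad\text{a.s.}\tag{0.2}$$

Jourdain and Lelong [8] introduced the estimator $M_n(\theta_n,f)$. Their central limit theorem (Theorem 2.3) assumes (H$_4$). It also requires $f$ to be the sum of a $C^1$ function and a Hölder function of exponent larger than $(\sqrt{d'^2+8d'}-d')/4$, both with growth conditions. Their strong law requires continuity. When $d'=1$, both results also allow terms that are monotonic along $A$. Barrier basket options are not covered, and the case of functions of bounded variation is posed there as an open problem.

The extensions to jump processes [2] and to multilevel methods [9] draw new samples for the second stage. In the sequential methods of [1, 4, 10], each sample is shifted by a parameter computed from the earlier ones. When samples are reused, the standard tool is a Donsker assumption ([14], Lemma 19.24), and [3] replaces it by stability of the fitted function under replacement of one sample. For a Borel function, however, translations have no prescribed modulus of continuity, and even the uniform law of large numbers fails. For instance, if $f$ is the indicator of a dense open set of small measure, a dense set of shifts sends all of $G_1,\dots,G_n$ into that set.

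We show that no regularity of $f$ is needed. The relevant exponents are
$$p_1=\frac{3+\sqrt{41}}4,\qquad p_2=\frac{1+\sqrt{17}}2.$$
The first section proves that $\theta_n$ avoids random sets of volume $o(n^{-d'/2})$ built from part of the sample. The second section deduces convergence in probability under (H$_2$), the central limit theorem under (H$_{p_2}$) and, for $d'\ge2$, the strong law under (H$_{p_1}$). It would be natural to expect (H$_2$) to suffice throughout. The third section shows that it does not, and that neither exponent can be decreased.

The proofs borrow several ideas. Comparing the joint law of a sample and a fitted parameter with a product measure is familiar in adaptive data analysis [5]. The density of a minimum contrast estimator is related to that of its score in [12]. Our score need not have a density, so we count the frequencies at which its characteristic function is large. The count proceeds scale by scale, in the spirit of the Erdős–Kahane argument (see [11]), and uses sums of such frequencies, as in Halász [7].

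## 1. Decoupling of the importance sampling parameter

In this section we assume (0.1) and (H$_2$). Write $k=d'$. After a rotation, the range of $A$ is $\mathbb R^k\times\{0\}$, which we identify with $\mathbb R^k$. Write $x=(y,z)$ and $G=(Y,Z)$ accordingly, and set
$$w=f^2,\qquad\phi(\theta,y)=e^{-\theta\cdot y+|\theta|^2/2},\qquad\psi(\theta,x)=w(x)\nabla_\theta\phi(\theta,y)=w(x)\phi(\theta,y)(\theta-y).$$
Then $\theta_n$ is a zero of $\Psi_n(\theta)=\sum_{i\le n}\psi(\theta,G_i)$.

The letters $c,C$ denote positive constants that may change from line to line, and $|B|$ is the Lebesgue measure of $B$. Let $\kappa=|\theta_\star|+2$ and $W(x)=w(x)e^{\kappa|y|}$. For $|\theta-\theta_\star|\le1$, the function $\psi$ and each of its $\theta$-derivatives are bounded by a multiple of $W$. Condition (H$_p$) implies $\mathbb E(W^{p/2}(G))<\infty$.

In Section 1.2 we fix a large number $b$, with $\mathbb P(0<W(G)\le b)>0$, and an open ball $K$ of centre $\theta_\star$ and radius at most 1. Let $\mathcal F_j$ be generated by the indices and values of those $G_i$, $i\le n$, for which $W(G_i)>2^jb$. A random set $B_n\subset K$ is *admissible* if its graph is measurable for
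$$\big(\mathcal F_0\vee\sigma(G_i,\ i\in I_n)\big)\otimes\mathcal B(K),$$
where $I_n\subset\{1,\dots,n\}$ is a deterministic set of at most $3n/4$ indices.

Call $f$ *diffuse* if there is a set $E$ of positive measure, on which $W$ is bounded, such that the law of $\psi(\theta,G)$ given $G\in E$ has a density bounded uniformly for $\theta$ near $\theta_\star$.

**Proposition 1.1.** *Let $(B_n)$ be a sequence of admissible sets.*

1. *If $n^{k/2}\mathbb E|B_n|\to0$, then $\mathbb P(\theta_n\in B_n)\to0$.*
2. *Suppose that $k\ge2$ or that $f$ is diffuse. If*
$$\sum_n\Big(n^{k/2}\mathbb E|B_n|+\sup_{\theta\in K}\mathbb P(\theta\in B_n)\Big)<\infty,$$
*then a.s. $\theta_n\notin B_n$ for all large $n$.*

The proof is given in Section 1.3.

### 1.1. Oscillatory integrals with a measurable factor

Let $Q\subset\mathbb R^k$ be a unit cube and $t_0>0$. Let $\nu$ be a probability measure on $[t_0,2t_0)\times Q$ whose second marginal has a bounded density. For a smooth real function $F$, put $\hat\nu(F)=\int e^{itF(y)}\nu(dt,dy)$. Given $c_0>0$, a family of such functions is *separated* if any two of its members satisfy
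$$\forall y\in Q\qquad\max_{|\alpha|\le4}|\partial^\alpha(F-F')(y)|\ge c_0.$$

**Lemma 1.2.** *For every $\varepsilon>0$ there are $D\in\mathbb N$, $\delta>0$ and $C$ with the following property. For $R\ge1$, a separated family $\Lambda$ whose members satisfy $\|F\|_{C^{D+1}(Q)}\le R$ and $|\hat\nu(F)|\ge R^{-\delta}$ has at most $CR^{1+\varepsilon}$ elements.*

We shall use van der Corput's estimate ([13], Proposition 2.1, after rescaling): for a real polynomial $P$ of degree at most $D$ and a cube $Q'$,
$$\frac1{|Q'|}\Big|\int_{Q'}e^{iP}\Big|\le C_{k,D}\,(\operatorname{osc}_{Q'}P)^{-1/D}.\tag{1.1}$$

**Proof.** We will choose $D\ge4$, a multiple $J$ of $D$, and $\delta\le1/(4J)$. Constants may depend on these numbers. It suffices to treat finite families and $R=L^J$ with $L$ a large integer. Put $\eta=R^{-2\delta}\ge L^{-1/2}$ and $j_0=2J/D$.

*Step 1: selection of nested cubes.* Cut $[t_0,2t_0)$ into $L^{D+1}$ equal intervals. For $0\le j\le J+D$, a *$j$-cell* is the product of one of them with one of the $L^{jk}$ grid subcubes of $Q$ of side $L^{-j}$. Its *density* is $L^{jk}$ times its $\nu$-measure, and is at most $C$.

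The points lying in some cell of density less than $L^{-D-2}$ have total measure at most $C/L\le R^{-\delta}/2$. Sort the other points according to the dyadic intervals $[\rho_j,2\rho_j)$ containing the densities of their cells. There are at most $(C\log R)^{J+D+1}\le R^\delta/2$ classes. Hence there is one class $X$ such that $|\int_Xe^{itF}d\nu|\ge\eta$ for a proportion at least $R^{-\delta}$ of $\Lambda$.

For such an $F$, let $Z_j^F$ be the conditional expectation of $\mathbf 1_Xe^{itF}$ under $\nu$ given the $j$-cells. This martingale is bounded by 1. Stopping it when its modulus first falls below $\eta/2$ gives
$$\nu\Big(\min_{j\le J}|Z_j^F|\ge\eta/2\Big)\ge\eta/2.$$
Averaging over $F$, we find nested cells $I\times Q_j$, $0\le j\le J$, and a subfamily $\Lambda'$ with $\#\Lambda'\ge R^{-3\delta}\#\Lambda/2$, such that $|Z_j^F|\ge\eta/2$ on $I\times Q_j$ for all $j\le J$ and $F\in\Lambda'$. These cells meet $X$, so their densities are at least $\rho_j$.

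Put $\lambda_j=8\rho_{j+D+1}/(\eta\rho_j)$. Since $L^{-D-2}/2\le\rho_j\le C$, telescoping gives
$$\prod_{j=j_0}^{J-1}\lambda_j\le C\eta^{-J}L^{(D+2)^2}.\tag{1.2}$$

*Step 2: passing from $Q_{j+1}$ to $Q_j$.* A *$j$-cluster* is a subset of $\Lambda'$ of diameter at most 1 for the supremum norm on $Q_j$. We claim that, for $j_0\le j<J$, each $(j+1)$-cluster is a union of at most $C\lambda_j^a$ $j$-clusters, where $a$ depends only on $k$ and $D$.

Fix $F_0$ in the cluster. For $F$ in the cluster, let $P_F$ be the Taylor polynomial of degree $D$ of $F-F_0$ at the centre of $Q_j$. On $Q_j$ the remainder is at most $CRL^{-j(D+1)}\le C/R$. So $|P_F|\le2$ on $Q_{j+1}$, and therefore
$$|P_F|+L^{-j}|\nabla P_F|\le CL^D\quad\text{on }Q_j.$$
Fix $t_1\in I$. If $t\in I$ and $y,y'$ lie in the same grid cube $Q'\subset Q_j$ of side $L^{-j-D-1}$, then $|tP_F(y)-t_1P_F(y')|\le C/L$. Define a step function on $Q_j$ by
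$$\Xi=\frac{|Q_j|}{|Q'|\,\nu(I\times Q_j)}\int_{X\cap(I\times Q')}e^{itF_0}d\nu\quad\text{on each such }Q'.$$
By the definition of $X$, $|\Xi|\le\eta\lambda_j/4$. The mean of $\Xi$ is $Z_j^{F_0}$, so $\lambda_j\ge2$. Moreover,
$$\Big|\frac1{|Q_j|}\int_{Q_j}\Xi\, e^{it_1P_F}\Big|\ge|Z_j^F|-\frac CL\ge\frac\eta4.$$

Suppose that $l$ of the $P_F$ have pairwise differences of oscillation at least $C'\lambda_j^{2D}$ on $Q_j$. If $C'$ is large, (1.1) bounds the normalized inner products of the corresponding exponentials by $1/(2\lambda_j^2)$. Sum the last display over these $l$ functions, with suitable unimodular coefficients, and apply the Cauchy–Schwarz inequality. This gives
$$l^2\le\lambda_j^2\Big(l+\frac{l^2}{2\lambda_j^2}\Big),\qquad\text{that is,}\qquad l\le2\lambda_j^2.$$
As $|P_F|\le2$ on $Q_{j+1}$, all the $P_F$ thus lie in at most $2\lambda_j^2$ balls of radius $C\lambda_j^{2D}$ for the supremum norm on $Q_j$. Covering these finite-dimensional balls by sets of diameter $1/2$ proves the claim.

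*Step 3: counting.* On $Q_J$, rescaled to a unit cube, the Taylor polynomial of each $F$ has constant term at most $R$ and bounded other coefficients. So $\Lambda'$ is a union of $CR$ $J$-clusters.

Within a $j_0$-cluster, the derivatives of order at most 4 at the centre of $Q_{j_0}$ differ by at most $CL^{4j_0}=CR^{8/D}$. By separation, such a cluster has at most $CR^{8\cdot5^k/D}$ elements. With Step 2 and (1.2), we get $\#\Lambda\le CR^{1+\varepsilon'}$, where
$$\varepsilon'=\frac{8\cdot5^k}D+\frac{a(D+2)^2}J+(3+2aJ)\delta.$$
Choose $D$, then $J$, then $\delta$, so that $\varepsilon'\le\varepsilon$. □

### 1.2. Resonant parameters

We now choose two sets $E_1,E_2\subset\{W\le b\}$ of positive measure. Let $X_l=(Y_l',Z_l')$, $l=1,2$, be independent, with the law of $G$ given $G\in E_l$. For a real function $F$ on $\mathbb R^k$, put
$$U_F=w(X_1)F(Y_1')+w(X_2)F(Y_2'),\qquad N(F)=\big(1-|\mathbb E(e^{iU_F})|\big)^{1/2}.$$
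Since $2N(F)^2=\min_{s\in\mathbb R}\mathbb E|e^{iU_F}-e^{is}|^2$, we have $N(F\pm F')\le N(F)+N(F')$. Finally, set
$$F_{\xi,\theta}=\xi\cdot\nabla_\theta\phi(\theta,\cdot),\qquad\chi(\xi,\theta)=1-N(F_{\xi,\theta})^2.$$
Thus $\chi(\cdot,\theta)$ is the modulus of the characteristic function of $\psi(\theta,X_1)+\psi(\theta,X_2)$.

If $f$ is diffuse, take $E_1=E_2=E$, with $b$ large and $K$ small. The law of $\psi(\theta,X_1)$ then has uniformly bounded density and support. Hence $\chi\le1-c\min(1,|\xi|^2)$ and, by Plancherel's theorem, $\int\chi\,d\xi\le C$. It follows that
$$\sup_{\theta\in K}\int\chi(\xi,\theta)^{2m}d\xi\le Cm^{-k/2}.\tag{1.3}$$

For the rest of this subsection, suppose that $f$ is not diffuse. Let $\mathcal E$ be the space of products of $\phi(\theta_\star,\cdot)$ with polynomials of degree at most 4. The functions $\partial_\theta^\alpha\phi(\theta_\star,\cdot)$, $|\alpha|\le4$, form a basis of $\mathcal E$.

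*For nonzero $F\in\mathcal E$, the function $wF$ is not a.e. constant.* Otherwise the constant would be nonzero by (0.1). With $u=\theta_\star-y$, we would then have $\psi(\theta_\star,x)=u/q(u)$ a.e., for a polynomial $q$ that is positive a.e. The Jacobian determinant of $u/q(u)$ is $q^{-k-1}(q-u\cdot\nabla q)$. It does not vanish identically, because $q$ is not a linear form. So $y\mapsto\psi(\theta,x)$ would agree a.e. with a diffeomorphism on a small ball, uniformly for $\theta$ near $\theta_\star$, and $f$ would be diffuse.

Choose $Q$ and $t_0$ so that $E_1=\{y\in Q,\ t_0\le w<2t_0\}$ has positive measure, and let $\nu$ be the law of $(w(X_1),Y'_1)$. Lemma 1.2 applies to $\nu$, and $|\hat\nu(F)|\ge1-N(F)^2$. Let $E_2=\{|y|\le b,\ W\le b\}$. As $\mathcal E$ is finite-dimensional, we can take $b$ so large that $E_1\subset E_2$ and $F\mapsto\operatorname{Var}(U_F)^{1/2}$ is a norm on $\mathcal E$.

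We consider two kinds of combinations $F$, each with a size $[F]$:

- $F=F_{\xi,\theta}-F_{\xi',\theta'}$, with $[F]=|\xi-\xi'|+|\xi||\theta-\theta'|$;
- when $k=1$, $F=\sum_{l=1}^4F_{\xi_l,\vartheta_l}$, with $[F]=\max_{0\le j\le3}|\sum_l\xi_l\vartheta_l^j|$.

**Lemma 1.3.** *If $K$ is small enough, there is $c_1\in(0,1)$ such that, for both kinds and all parameters in $K$,*
$$\min_{y\in Q}\max_{|\alpha|\le4}|\partial^\alpha F(y)|\ge c[F],\qquad\qquad [F]\le c_1\ \Longrightarrow\ [F]\le CN(F).$$

**Proof.** We construct $F^0\in\mathcal E$, of norm comparable to $[F]$, whose distance to $F$ is at most $C\operatorname{diam}(K)[F]$ in $C^4(Q\cup\{|y|\le b\})$. For the first kind, take
$$F^0=(\xi-\xi')\cdot\nabla_\theta\phi(\theta_\star,\cdot)+\xi\cdot\nabla_\theta^2\phi(\theta_\star,\cdot)(\theta-\theta').$$
Here we use that the symmetric part of $\xi\otimes(\theta-\theta')$ has norm comparable to $|\xi||\theta-\theta'|$.

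For the second kind, $F$ is unchanged if $\theta\mapsto\partial_\theta\phi(\theta,y)$ is replaced by its cubic Hermite interpolant at the $\vartheta_l$. By Newton's formula, the coefficients of this interpolant differ by $O(\operatorname{diam}K)$ from those of the cubic Taylor polynomial at $\theta_\star$. The same is true of their $y$-derivatives. Substituting the Taylor polynomial defines $F^0$.

The quantities $\max_{|\alpha|\le4}|\partial^\alpha F^0(y)|$ are norms on $\mathcal E$, uniformly equivalent for $y\in Q$. For small $K$, this gives the first assertion. Likewise, $\operatorname{Var}(U_F)\ge c[F]^2$. If $[F]\le c_1$ with $c_1$ small, then $|U_F|\le1$. With $U_F'$ an independent copy of $U_F$,
$$2N(F)^2\ge\mathbb E(1-\cos(U_F-U_F'))\ge c\operatorname{Var}(U_F).\qquad\square$$

Fix such a $K$. For fixed $\theta$, within a set of frequencies of diameter at most $c_1$, the set $\{\xi:N(F_{\xi,\theta})\le s\}$ has diameter at most $Cs$. Since $\chi^m\le e^{-mN^2}$, integration over these level sets gives, for every unit cube $Q'$,
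$$\sup_{\theta\in K}\int_{Q'}\chi(\xi,\theta)^md\xi\le Cm^{-k/2}.\tag{1.4}$$
For $R\in\{2,4,8,\dots\}$, define the set of *resonances*
$$\Gamma_R=\{(\xi,\theta):R\le|\xi|<2R,\ \theta\in K,\ \chi(\xi,\theta)^m\ge R^{-2k}\},$$
and let $\Theta_R$ be its projection on $K$.

**Proposition 1.4.** *For all sufficiently large $m$ and all $R$, the set $\Theta_R$ is covered by $CR^{k-1/50}$ sets of diameter at most $1/(R\sqrt m)$. If $k\ge2$, then also*
$$\int_K\int_{|\xi|\ge2}\chi(\xi,\theta)^{2m}\,d\xi\,d\theta\le Cm^{-k}.\tag{1.5}$$

**Proof.** Apply Lemma 1.2 with $\varepsilon=1/200$. Take $m$ so large that $\delta'=2k/m$ is at most $\min(\delta/4,1/100)$, and put $s=(2k\log R/m)^{1/2}$. For $\gamma\in\Gamma_R$,
$$N(F_\gamma)\le s,\qquad|\hat\nu(F_\gamma)|\ge R^{-\delta'},\qquad\|F_\gamma\|_{C^{D+1}(Q)}\le CR.$$

*The general case.* Use the distance $|\xi-\xi'|+2R|\theta-\theta'|$. By Lemmas 1.2 and 1.3, $\Gamma_R$ splits into $CR^{1+\varepsilon}$ sets of diameter at most $c_1$. By the second part of Lemma 1.3, each of them has diameter at most $Cs$. So $\Theta_R$ is covered by $CR^{1+\varepsilon}(\log R)^{k/2}$ sets of the required size. This is enough if $k\ge2$, or if $R$ is bounded.

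The argument for (1.4), applied in both variables, bounds the integral of $\chi^m$ by $Cm^{-k}R^{-k}$ on any subset of $\{R\le|\xi|<2R\}\times K$ of diameter at most $c_1$. This shell is covered by $CR^{2k}$ such sets, and $\chi^{2m}\le R^{-2k}\chi^m$ outside $\Gamma_R$. Its contribution to (1.5) is therefore at most $Cm^{-k}R^{1+\varepsilon-k}$, which is summable when $k\ge2$.

*The case of a one-dimensional parameter.* Let $k=1$ and let $R$ be large. By symmetry, we consider only $\xi>0$. We use the second size $[F]$, which controls $\sum_l\xi_lP(\vartheta_l)$ for every cubic $P$ with bounded coefficients.

First take $M$ resonances whose $\theta$-coordinates are $1/R$-separated. We show that $M<R^{9/10}$. Suppose not. By the Cauchy–Schwarz inequality,
$$\sum_{\gamma,\gamma'}|\hat\nu(F_\gamma-F_{\gamma'})|\ge M^2R^{-2\delta'}.$$
So at least $M^2R^{-2\delta'}/2$ pairs satisfy $|\hat\nu(F_\gamma-F_{\gamma'})|\ge R^{-2\delta'}/2$. Discard the at most $3MR^{7/8}$ pairs whose $\theta$-coordinates are within $R^{-1/8}$. At least half remain.

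Suppose that two remaining pairs, with $\gamma_l=(\xi_l,\vartheta_l)$, satisfy $[F_{\gamma_1}-F_{\gamma_2}-F_{\gamma_3}+F_{\gamma_4}]\le1$. The monic cubic with roots $\vartheta_1,\vartheta_2,\vartheta_4$ gives
$$R\,|\vartheta_3-\vartheta_1|\,|\vartheta_3-\vartheta_2|\,|\vartheta_3-\vartheta_4|\le C.$$
Hence $\vartheta_3$ is within $CR^{-3/4}$ of $\vartheta_1$ or $\vartheta_2$, and the same holds for $\vartheta_4$. Given $(\gamma_1,\gamma_2)$, there are thus at most $CR^{1/2}$ such pairs $(\gamma_3,\gamma_4)$. A greedy selection yields a separated family of at least $cM^2R^{-2\delta'-1/2}\ge cR^{1.28}$ differences. This contradicts Lemma 1.2.

Consequently $\Theta_R$ is covered by $CR^{9/10}\sqrt m$ intervals of the required length. This suffices when $s\ge R^{-1/20}$.

Assume now that $s<R^{-1/20}$. Take a maximal set $V$ of resonances whose $\theta$-coordinates are $C_1s/R$-separated, where $C_1\ge1$ is a large constant. It is enough to show that $\#V<R^{39/40}$, since this gives a cover by $CR^{39/40}\sqrt{\log R}$ intervals. Suppose not. Let $\gamma',\gamma''\in V$ have the smallest and largest $\theta$-coordinates $\vartheta',\vartheta''$, and let $j=\lfloor R^{1/30}\rfloor$. Consider
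$$F_\gamma+aF_{\gamma'}+a'F_{\gamma''},\qquad\gamma\in V,\quad a,a'\in\{10,20,\dots,10j\}.$$
These functions have norm at most $CjR$ and satisfy $N\le21js\le1/2$. The number $j^2\#V$ of triples exceeds $C(jR)^{1+\varepsilon}$. By Lemmas 1.2 and 1.3, two different triples therefore have a difference
$$F=F_{\gamma_1}-F_{\gamma_2}+aF_{\gamma'}+a'F_{\gamma''},\qquad a,a'\in10\mathbb Z,\quad |a|,|a'|\le10j,$$
with $[F]\le c_1$. Hence $[F]\le C(2+|a|+|a'|)s$. There are three cases.

- If $a'\ne0$, the polynomial $\theta-\vartheta'$ gives $8R(\vartheta''-\vartheta')\le Cjs$. Then $\#V\le Cj$, a contradiction.
- If $a'=0$ and $a\ne0$, the polynomial 1 gives $9R\le c_1$, a contradiction.
- If $a=a'=0$, then $\gamma_1\ne\gamma_2$, and the polynomial $\theta-\vartheta_2$ gives $R|\vartheta_1-\vartheta_2|\le Cs$. This is impossible for $C_1$ large. □

### 1.3. Proof of Proposition 1.1

Take two disjoint blocks of $\lfloor n/8\rfloor$ indices outside $I_n$. In block $l$, select the first $2m$ indices with $G_i\in E_l$, where $m=\lfloor cn\rfloor$ and $c$ is small. The selection fails with exponentially small probability. Let $\Omega_n$ be the event that it succeeds and that $\sum_{i\le n}W(G_i)\le2n\mathbb E(W(G))$. Almost surely, $\Omega_n$ occurs for all large $n$. On $\Omega_n$, the map $\Psi_n$ is $Cn$-Lipschitz on $K$.

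Let $\mathbb P'$ denote probability conditional on a successful set of selected indices and on the values of all unselected samples. Under $\mathbb P'$, the set $B_n$ is deterministic, and the selected samples are independent copies of $X_1$ and $X_2$. So the characteristic function of $\Psi_n(\theta)$ has modulus $\chi(\cdot,\theta)^{2m}$. When $\varrho(\theta)=\int\chi(\xi,\theta)^{2m}d\xi$ is finite, $\Psi_n(\theta)$ has a density bounded by $\varrho(\theta)$.

*Second assertion.* Let $O\subset K$ be open. On $\Omega_n\cap\{\theta_n\in O\}$, the set $\{\theta\in O:|\Psi_n(\theta)|\le t\}$ has volume at least $c(t/n)^k$ for all small $t$. Fatou's lemma gives
$$\mathbb P'(\theta_n\in O,\ \Omega_n)\le Cn^k\int_O\varrho.$$
By (1.3), or by (1.4) and (1.5), $\varrho$ is bounded by $Cn^{-k/2}$ plus a nonnegative function of integral at most $Cn^{-k}$. Outer regularity extends the inequality to Borel sets, and so
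$$\mathbb P(\theta_n\in B_n,\ \Omega_n)\le Cn^{k/2}\mathbb E|B_n|+C\sup_\theta\mathbb P(\theta\in B_n).$$
The Borel–Cantelli lemma concludes. If $f$ is diffuse, the last term is absent, which also proves the first assertion in that case.

*First assertion, for $f$ not diffuse.* Fix a dyadic $R_0$ and let $\Theta=\bigcup_{R\ge R_0}\Theta_R$. By (1.4),
$$\int_{|\xi|<R_0}\chi^{2m}d\xi\le CR_0^km^{-k/2},\qquad\int_{R\le|\xi|<2R}\chi^{2m}d\xi\le CR^{-k}m^{-k/2}\quad\text{if }\theta\notin\Theta_R.\tag{1.6}$$
Hence $\varrho\le CR_0^km^{-k/2}$ outside $\Theta$. Cover $B_n\setminus\Theta$ by countably many cubes meeting it, of total volume arbitrarily close to its measure. In each cube, choose a point $\theta'$ of $B_n\setminus\Theta$. On $\Omega_n$, if $\theta_n\in K$ lies in that cube, then $|\Psi_n(\theta')|$ is at most $Cn$ times its side. Summing the probabilities of these events gives
$$\mathbb P(\theta_n\in B_n\setminus\Theta,\ \Omega_n)\le CR_0^kn^{k/2}\mathbb E|B_n|.$$

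To treat $\Theta$, we use Esseen's inequality [6]: for a random vector $S$ in $\mathbb R^k$ and $t>0$,
$$\mathbb P(|S|\le t)\le Ct^k\int_{|\xi|\le1/t}|\mathbb E(e^{i\xi\cdot S})|\,d\xi.$$
Split $\Theta_R\setminus\bigcup_{R_0\le R'<R}\Theta_{R'}$ into $CR^{k-1/50}$ pieces as in Proposition 1.4, and choose a point $\theta'$ in each. On $\Omega_n$, if $\theta_n$ lies in that piece, then $|\Psi_n(\theta')|\le C\sqrt m/R$. By (1.4) and (1.6), this has $\mathbb P'$-probability at most
$$C\Big(\frac{\sqrt m}R\Big)^k\int_{|\xi|\le R/\sqrt m}\chi(\xi,\theta')^{2m}d\xi\le CR^{-k}\big(1+R_0^k\mathbf 1_{\{R>\sqrt m\}}\big).$$
Summing over the pieces and over $R$,
$$\mathbb P(\theta_n\in\Theta,\ \Omega_n)\le CR_0^{-1/50}+CR_0^km^{-1/100}.$$
Let $n\to\infty$, and then $R_0\to\infty$. □

## 2. Laws of large numbers and central limit theorem

**Theorem 2.1.** *Let $f$ be a Borel function satisfying (0.1) and (H$_2$). Then $M_n(\theta_n,f)\to\mathbb E(f(G))$ in probability. The convergence is almost sure if (H$_{p_1}$) holds and either $d'\ge2$ or $f$ is diffuse.*

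**Theorem 2.2.** *Let $f$ be a Borel function satisfying (0.1) and (H$_{p_2}$). For every $d$ and $A$,*
$$\sqrt n\,\big(M_n(\theta_n,f)-M_n(\theta_\star,f)\big)\xrightarrow{\ \Pr\ }0.$$
*Consequently,*
$$\sqrt n\,\big(M_n(\theta_n,f)-\mathbb E(f(G))\big)\xrightarrow{\ \mathcal L\ }\mathcal N_1\big(0,\ v^f(\theta_\star)-\mathbb E^2(f(G))\big).$$

Together with (0.2) and Slutsky's lemma, this justifies the usual confidence intervals.

**Corollary 2.3.** *Under the assumptions of Theorem 2.2, if the limiting variance is positive, then*
$$\sqrt{\frac n{v_n^f(\theta_n)-M_n^2(\theta_n,f)}}\,\big(M_n(\theta_n,f)-\mathbb E(f(G))\big)\xrightarrow{\ \mathcal L\ }\mathcal N_1(0,1).$$

**Examples.** Every Borel function with $|f(x)|\le Ce^{|x|^\beta}$, $\beta<2$, satisfies all the conditions (H$_p$). This covers the barrier and barrier basket options of [8], Section 3.2, for any $A$. When $d'=1$, a function is diffuse as soon as $|f|$ equals a nonzero constant on a set of positive measure, because $y\mapsto(\theta_\star-y)\phi(\theta_\star,y)$ has at most one critical point. So all the conclusions above hold for indicators of arbitrary Borel sets of positive measure.

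Set $h(\theta,x)=f(x+\theta)\phi(\theta,y+\theta)$, so that $nM_n(\theta,f)=\sum_{i\le n}h(\theta,G_i)$. Under (H$_p$), a change of variables gives
$$\sup_{\theta\in K}\mathbb E|h(\theta,G)|^p=\sup_{\theta\in K}\mathbb E\big(|f(G)|^p\phi(\theta,Y)^{p-1}\big)<\infty.\tag{2.1}$$
The same identity shows that $\theta\mapsto h(\theta,G)$ is continuous in $L^2$, by approximating $f$ with compactly supported continuous functions.

Split $\{1,\dots,n\}$ into three *blocks* of nearly equal sizes. For a set $I$ of indices, let $S_j^I(\theta)$ be the sum over $i\in I$ of the variables $\psi(\theta,G_i)\mathbf 1_{\{W(G_i)\le2^jb\}}$, each centred at its mean. The Marcinkiewicz–Zygmund inequality, applied to $S_j^I$ and its gradient, and Morrey's inequality give
$$\mathbb E\Big(\sup_K|S_j^I|^q\Big)\le C_q(2^j\sqrt n)^q\qquad(q\ge1).\tag{2.2}$$
Define
$$\Phi_j(\theta)=\Psi_n(\theta)-S_j^{\{1,\dots,n\}}(\theta)=\sum_{i\le n:\,W(G_i)>2^jb}\psi(\theta,G_i)+n\,\mathbb E\big(\psi(\theta,G)\mathbf 1_{\{W(G)\le2^jb\}}\big).$$
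This function is $\mathcal F_j$-measurable. Since $\nabla_\theta^2\phi\ge\phi I_k$,
$$(\Phi_j(\theta)-\Phi_j(\theta'))\cdot(\theta-\theta')\ge cn|\theta-\theta'|^2\qquad(\theta,\theta'\in K).\tag{2.3}$$
This remains true if a term is removed from the sum over $i$.

### 2.1. The largest term

Both exponents come from the next result. Put $h_n^*=\max_{i\le n}|h(\theta_n,G_i)|$.

**Proposition 2.4.** *Assume (0.1). Under (H$_2$), $h_n^*/n\to0$ in probability. Under (H$_{p_2}$), $h_n^*/\sqrt n\to0$ in probability. Under (H$_{p_1}$), if $k\ge2$ or $f$ is diffuse, then $h_n^*/n\to0$ a.s.*

**Proof.** Assume (H$_p$) with $p\in\{2,p_1,p_2\}$. Almost surely, for large $n$, we have $\theta_n\in K$ and $\max_{i\le n}W(G_i)\le n^{2/p}$. If in addition $h_n^*>u$, then, because $\Psi_n(\theta_n)=0$, there are blocks $I,I'$ such that $\theta_n$ belongs to $B_n=\bigcup_{i\in I}B_n^i$, where
$$B_n^i=\Big\{\theta\in K:\ |\Phi_0(\theta)|\le3\sup_K|S_0^{I'}|,\ \ W(G_i)\le n^{2/p},\ \ |h(\theta,G_i)|>u\Big\}.$$
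Each of these nine sets $B_n$ is admissible.

Fix $i$ and condition on the other samples. By (2.2), $3\sup_K|S_0^{I'}|\le\lambda\sqrt n$ for a variable $\lambda\ge1$ that depends only on the other samples and satisfies $\mathbb E(\lambda^k)\le C$. Let $\Phi'$ be $\Phi_0$ without the term of index $i$.

In the integral over $(\theta,G_i)$ defining the expected volume of $B_n^i$, substitute $G_i=x'-\theta$, and fix $x'=(y',z')$. On the domain of integration,
$$\Phi_0(\theta)=\Phi'(\theta)+r\,e(\theta),\qquad e(\theta)=\frac{2\theta-y'}{|2\theta-y'|},\qquad0\le r=r(\theta)\le Cn^{2/p}.$$
The field $e$ is the gradient of the convex function $|\theta-y'/2|$. So, for each constant $r'\ge0$, the map $\Phi'+r'e$ satisfies (2.3), and the set $\{|\Phi'+r'e|\le2\lambda\sqrt n\}$ has diameter at most $C\lambda/\sqrt n$. Round $r$ down to a multiple $r'$ of $\sqrt n$. There are at most $Cn^{2/p-1/2}$ such multiples, so the relevant values of $\theta$ fill a volume at most $C\lambda^kn^{2/p-1/2-k/2}$.

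The Gaussian density at $x'-\theta$ is at most $Ce^{\kappa|y'|}$ times its value at $x'$. Also $|h(\theta,x'-\theta)|\le C|f(x')|e^{\kappa|y'|}$. Integrating in $x'$ and summing over $i$, we obtain
$$n^{k/2}\mathbb E|B_n|+\sup_\theta\mathbb P(\theta\in B_n)\le Cn^{1/2+2/p}\pi(u),\qquad\pi(u)=\mathbb E\big(e^{\kappa|Y|}\mathbf 1_{\{|f(G)|e^{\kappa|Y|}>cu\}}\big).$$
By (H$_p$), $\pi(u)=o(u^{-p})$ and $\sum_nn^{p-1}\pi(\varepsilon n)<\infty$ for every $\varepsilon>0$. Proposition 1.1 now gives the three assertions, with the following choices.

- For $p=2$, take $u=\varepsilon n$.
- For $p=p_2$, take $u=\varepsilon\sqrt n$, and note that $\frac12+\frac2p=\frac p2$.
- For $p=p_1$, take $u=\varepsilon n$, and note that $\frac12+\frac2p=p-1$. □

### 2.2. The truncated sums

Assume (H$_p$). Let $a_n=n^\alpha$ with $\alpha p>1$, and put $\tilde h=h\mathbf 1_{\{|h|\le a_n\}}$. By (2.1),
$$\sup_{\theta\in K}|\mathbb E(\tilde h(\theta,G))-\mathbb E(f(G))|\le Ca_n^{1-p}.\tag{2.4}$$
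For fixed $\theta\in K$, the probability that a block contains $r$ indices with $|h(\theta,G_i)|>a_n$ is at most $(Cn^{1-\alpha p})^r$. For a large fixed $r$, this is $O(n^{-k/2-2})$. By Proposition 1.1,
$$\Big|\sum_{i\le n}(h-\tilde h)(\theta_n,G_i)\Big|\le3r\,h_n^*\tag{2.5}$$
with probability tending to 1. If $k\ge2$ or $f$ is diffuse, (2.5) holds a.s. for all large $n$.

We shall use Bernstein's inequality: a sum of independent centred variables bounded by $a$, with total variance at most $V$, exceeds $t$ in modulus with probability at most $2\exp(-c\min(t^2/V,t/a))$.

**Proof of Theorem 2.1.** Take $p=2$ and $\alpha=2/3$. For a block $I$ and $\varepsilon>0$, let
$$B_n=\Big\{\theta\in K:\Big|\sum_{i\in I}\big(\tilde h(\theta,G_i)-\mathbb E(\tilde h(\theta,G))\big)\Big|>\varepsilon n\Big\}.$$
Bernstein's inequality gives $\sup_\theta\mathbb P(\theta\in B_n)\le2\exp(-c_\varepsilon n^{1/3})$. Both assertions follow from Proposition 1.1, (2.4), (2.5) and Proposition 2.4. □

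**Proof of Theorem 2.2.** Take $p=p_2>5/2$ and $\alpha=2/5$. The bound in (2.4) is $o(n^{-1/2})$. The right-hand side of (2.5), divided by $\sqrt n$, tends to 0 in probability. With probability tending to 1, no term $h(\theta_\star,G_i)$, $i\le n$, is affected by the truncation.

Let $g_n(\theta,\cdot)$ be $\tilde h(\theta,\cdot)-\tilde h(\theta_\star,\cdot)$ minus its Gaussian mean. It remains to show that, for each block $I$,
$$n^{-1/2}\sum_{i\in I}g_n(\theta_n,G_i)\xrightarrow{\ \Pr\ }0.\tag{2.6}$$
Choose $r_n\to0$ such that $\mathbb P(|\theta_n-\theta_\star|>r_n)\to0$. By (2.1) and $L^2$ continuity,
$$\omega_n=\sup_{|\theta-\theta_\star|\le r_n}\|g_n(\theta,G)\|_2\to0,\qquad\|g_n(\theta,G)\|_p\le C,\qquad|g_n|\le4n^{2/5}.$$

Without (H$_4$), $\theta_n$ need not converge at rate $n^{-1/2}$, so we decompose according to the size of $W$. Let $J=\lceil\log_2n\rceil$ and
$$C_0=\{W\le b\},\qquad C_j=\{2^{j-1}b<W\le2^jb\}\quad(0<j<J),\qquad C_J=\{W>2^{J-1}b\}.$$
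Put
$$d_j(\theta,\cdot)=g_n(\theta,\cdot)\mathbf 1_{C_j}-\frac{\mathbb E(g_n(\theta,G)\mathbf 1_{C_j}(G))}{\mathbb P(G\in C_0)}\mathbf 1_{C_0}.$$
Then $g_n=\sum_{j\le J}d_j$. Each $d_j$ is centred and bounded by $Cn^{2/5}$, and for $j<J$ it vanishes on $\{W>2^jb\}$. For $|\theta-\theta_\star|\le r_n$, Hölder's and Markov's inequalities give
$$\|d_j(\theta,G)\|_2\le Cs_{n,j},\qquad s_{n,j}=\min(\omega_n,2^{-cj}).$$

Fix $\varepsilon>0$ and $\lambda\ge1$. Let $K_j=\{\theta\in K:|\Phi_j(\theta)|\le\lambda4^j\sqrt n\}$ for $j<J$, and let $K_J=K$. By (2.3) and (2.2),
$$n^{k/2}|K_j|\le C\lambda^k4^{jk}\quad(j\le J),\qquad\mathbb P\Big(\theta_n\in K\setminus\bigcap_{j\le J}K_j\Big)\le\frac C\lambda.$$
Consider the admissible set
$$B_n=\bigcup_{j\le J}\Big\{\theta\in K_j:\ |\theta-\theta_\star|\le r_n,\ \Big|\sum_{i\in I}d_j(\theta,G_i)\Big|>\frac{\varepsilon\sqrt n}{(j+1)^2}\Big\}.$$
For $j<J$, condition on $\mathcal F_j$. This fixes $K_j$. The variables $d_j(\theta,G_i)$ remain independent and centred, with variances at most $Cs_{n,j}^2$. For $j=J$, no conditioning is needed. Bernstein's inequality and Fubini's theorem yield
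$$n^{k/2}\mathbb E|B_n|\le C\lambda^k\sum_{j\le J}4^{jk}\Big[\exp\Big(-\frac{c\varepsilon^2}{(j+1)^4s_{n,j}^2}\Big)+\exp\Big(-\frac{c\varepsilon n^{1/10}}{(j+1)^2}\Big)\Big].$$
The first part tends to 0 by dominated convergence, and the second because $J=O(\log n)$. By Proposition 1.1, $\mathbb P(\theta_n\in B_n)\to0$. Therefore
$$\limsup_n\mathbb P\Big(\Big|\sum_{i\in I}g_n(\theta_n,G_i)\Big|>2\varepsilon\sqrt n\Big)\le\frac C\lambda.$$
Letting $\lambda\to\infty$ proves (2.6). The second assertion of the theorem follows from the ordinary central limit theorem for $M_n(\theta_\star,f)$. □

## 3. Optimality of the moment conditions

**Theorem 3.1.**

(a) *Let $2\le p<p_2$. Suppose that $d\ge3$, with $A$ arbitrary, or that $(d,d')=(2,1)$. There is a $C^\infty$ function $f\ge1$ satisfying (H$_p$) for which $\sqrt n(M_n(\theta_n,f)-\mathbb E(f(G)))$ is not tight.*

(b) *Let $2\le p<p_1$ and $(d,d')=(3,2)$. There is a $C^\infty$ function $f\ge1$ satisfying (H$_p$) for which $\limsup_nM_n(\theta_n,f)=+\infty$ a.s.*

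A sample at which $f$ is large displaces $\theta_n$. We arrange for this displacement to send the same sample onto a thin spike of $f$.

Let $\mathcal C$ be the set of smooth functions $g\ge1$ equal to 1 outside a compact set. In cases (a) and (b) respectively, put
$$\Delta_n(g)=\sqrt n\big(M_n(\theta_n^g,g)-\mathbb E(g(G))\big),\qquad\Delta_n(g)=\max_{n\le m\le3n}M_m(\theta_m^g,g).$$
We may increase $p$, so we assume $p>2$.

**Lemma 3.2.** *Let $g\in\mathcal C$ and $\rho>0$. For large $n$ there are functions $g_n\in\mathcal C$, with $g_n\ge g$, such that all the $g_n-g$ are supported in one compact subset of $\{|x|>\rho\}$ and*
$$\mathbb P(g_n(G)\ne g(G))=O(1/n),\qquad\|(g_n-g)(G)\|_p\to0,\qquad\liminf_n\mathbb P(\Delta_n(g_n)\ge\rho)\ge e^{-6}.$$

**Proof of Theorem 3.1.** Start from $f_0=1$ and $n_0=1$. Applying the lemma to $g=f_{j-1}$ and $\rho=j$, choose $n_j>n_{j-1}$ and $f_j$ such that $\mathbb P(\Delta_{n_j}(f_j)\ge j)\ge e^{-7}$ and
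$$\mathbb P(f_j(G)\ne f_{j-1}(G))+\big\|(f_j-f_{j-1})(G)e^{j|G|}\big\|_p\le2^{-j}/n_{j-1}.$$
The sequence is eventually constant on each ball. Its limit $f$ is therefore smooth, and it satisfies (H$_p$).

We have $f\ge f_j$ and $\mathbb E((f-f_j)(G))\le1/n_j$. Outside an event of probability $3\cdot2^{-j}$, $f$ and $f_j$ agree at $G_1,\dots,G_{3n_j}$, so they give the same fitted parameters up to time $3n_j$. Thus
$$\mathbb P(\Delta_{n_j}(f)\ge j-1)\ge e^{-7}-3\cdot2^{-j}.$$
This proves (a). In case (b), it gives $\limsup_nM_n(\theta_n,f)=\infty$ with positive probability, and hence a.s. by the Hewitt–Savage law. □

**Proof of Lemma 3.2.** Let $\theta_0$ minimize $v^g$ on $\mathbb R^k$. Fix a sufficiently small $\beta>0$, and set
$$\ell=n^{2/p-1-\beta},\qquad\epsilon=n^{\beta-1/2}.$$
Then $\epsilon\ll\ell\ll1$ and $(n\ell)^{p/2}/n\to0$.

Since $g$ is smooth, the argument for (2.2) applies with any $q$. It shows that, with probability tending to 1, for all $n\le m\le3n$ and $|\theta-\theta_0|\le1$,
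$$|\nabla v_m^g(\theta)-\nabla v^g(\theta)|+|M_m(\theta,g)-\mathbb E(g(G))|\le n^{(\beta-1)/2},\qquad\Big|\frac1m\sum_{i\le m}Y_i\Big|\le1.\tag{3.1}$$
We work on this event. By Jensen's inequality, $\nabla^2v_m^{\tilde g}\ge e^{-1/2}I_k$ everywhere, for any $\tilde g\ge1$. So, for every $\tau\in\mathbb R^k$,
$$|\theta_m^{\tilde g}-\tau|\le2|\nabla v_m^{\tilde g}(\tau)|.\tag{3.2}$$

Choose $y_0\ne\theta_0$ such that $y_0$ and $y'=y_0+\theta_0$ lie far outside the ball of radius $\rho$ and the projection of the support of $g-1$. We prescribe $g_n$ on disjoint compact sets. We then join it to $g$ by smooth cutoffs, on neighbourhoods so small that they affect none of the estimates.

*Case (a).* For $(s,y)$ near $(0,y_0)$, the implicit function theorem defines $\tau(s,y)$ near $\theta_0$ by
$$\nabla v^g(\tau)+s\nabla_\theta\phi(\tau,y)=0.$$
We have $\tau(0,y)=\theta_0$, and $\zeta=\partial_s\tau(0,y_0)$ is nonzero. Let $\Pi\subset\mathbb R^k$ be the affine hyperplane through $y'$ orthogonal to $\zeta$. For $u\in\Pi$ near $y'$, let $\sigma(s,u)$ be the solution $y$ near $y_0$ of $y+\tau(s,y)=u$. Then $\sigma(s,u)=u-\theta_0-s\zeta+o(s)$ as $(s,u)\to(0,y')$, and $\sigma$ is a local diffeomorphism. Define
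$$E=\{(\sigma(s,u),z):\ \ell\le s\le2\ell,\ u\in\Pi,\ |u-y'|\le r,\ |z|\le r\},$$
$$T=\{(u+u',z):\ u\in\Pi,\ |u-y'|\le r,\ |u'|\le\epsilon,\ |z|\le r\},$$
where $r$ is chosen so that $\mathbb P(G\in E)=1/n$. Thus $r^{d-1}\asymp1/(n\ell)$.

The sets $E$ and $T$ are disjoint for large $n$. When $\theta_0=0$, this follows from $\epsilon\ll\ell$. Either $k=1$, or $d\ge3$ and $r\ge\epsilon$. In both cases,
$$|T|\le C\epsilon r^{d-1}\le Cn^{2\beta-1/2-2/p}=o(1/n).$$
Set $g_n=\sqrt{ns}$ on $E$ and $g_n=n^{1/2+\beta}$ on $T$. Since $p<p_2$,
$$\|(g_n-g)(G)\|_p^p\le C(n\ell)^{p/2}/n+Cn^{p/2-1/2-2/p+(p+2)\beta}\to0.$$
By the Cauchy–Schwarz inequality, $\mathbb E((g_n-g)(G))=o(n^{-1/2})$.

With probability tending to $e^{-1}$, exactly one of $G_1,\dots,G_n$ lies in $\{g_n\ne g\}$, and it lies in $E$. Write it as $G_i=(\sigma(s,u),Z_i)$. Then
$$\nabla v_n^{g_n}=\nabla v_n^g+(s-1/n)\nabla_\theta\phi(\cdot,Y_i).$$
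By (3.1) and (3.2), $|\theta_n^{g_n}-\tau(s,Y_i)|\le\epsilon$, so $G_i+\theta_n^{g_n}\in T$. As $g_n\ge g$, we conclude that
$$\Delta_n(g_n)\ge cn^\beta-n^{\beta/2}-o(1)\to\infty.$$

*Case (b).* Choose another distant point $y_1\ne y'$ such that $y_0-\theta_0$ and $y_1-\theta_0$ are linearly independent. Define $\tau(s,t,y)$ and $\sigma(s,t)$ locally by
$$\nabla v^g(\tau)+s\nabla_\theta\phi(\tau,y)+t\nabla_\theta\phi(\tau,y_1)=0,\qquad\sigma+\tau(s,t,\sigma)=y'.$$
Then $\sigma(0,0)=y_0$, and linear independence makes $\sigma$ a local diffeomorphism of $\mathbb R^2$. Let
$$E=\sigma([\ell/2,\ell]^2)\times[-r,r],\qquad E'=\{|y-y_1|\le r'\}\times[-1,1],$$
$$T^+=\{|y-y'|\le\epsilon\}\times[-r,r].$$
Here $r\asymp1/(n\ell^2)$ and $r'\asymp n^{-1/2}$ are chosen so that $E$ and $E'$ each have Gaussian measure $1/n$. The three sets are disjoint for large $n$, and $|T^+|=o(1/n)$. Modify $g$ into $\tilde g$ by setting $\tilde g^2=n\ell s/t$ on $E$ and $\tilde g^2=n\ell$ on $E'$.

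With probability tending to $e^{-6}$, exactly two of $G_1,\dots,G_{3n}$ lie in $\{\tilde g\ne g\}$, both have index at most $n$, and one lies in each of $E$ and $E'$. Write the first as $G_i=(\sigma(s,t),Z_i)$. Consider the integers
$$m\in[\,n\ell/t,\ n\ell/t+\sqrt n/\ell\,]\subset[n,3n].$$
For these $m$, the weights $(\tilde g^2-1)/m$ of the two samples are $s+O(n^{-1/2})$ and $t+O(n^{-1/2})$. By (3.1) and (3.2), all the points $G_i+\theta_m^{\tilde g}$ lie in $T^+$.

These points are a.s. distinct. Indeed, equality at times $m<m'$ forces $\sum_{m<l\le m'}\psi(\theta_m^{\tilde g},G_l)=0$, where $\psi$ is built from $\tilde g$. Given the earlier samples, the last term is a positive multiple of the planar Gaussian vector $\theta_m^{\tilde g}-Y_{m'}$, so its law has no atom.

Partition $T^+$ by a grid so fine that, outside an event of probability $o(1)$, these points fall in distinct cells. Retain each cell independently with probability $n^\beta\ell/\sqrt n$. There are at least $\lfloor\sqrt n/\ell\rfloor$ points, so the probability that none falls in a retained cell tends to 0. By Fubini's theorem and Markov's inequality, there is a deterministic closed union $T$ of cells that is hit with probability at least $e^{-6}-o(1)$ and satisfies
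$$|T|\le2n^{\beta-1/2}\ell\,|T^+|\le Cn^{4\beta-3/2-2/p}.$$
Obtain $g_n$ from $\tilde g$ by setting $g_n=n^{1+\beta}$ on $T$. Since $p<p_1$,
$$\|(g_n-g)(G)\|_p^p\le C(n\ell)^{p/2}/n+Cn^{p-3/2-2/p+(p+4)\beta}\to0.$$
With probability tending to 1, $g_n$ and $\tilde g$ agree at $G_1,\dots,G_{3n}$, so they give the same fitted parameters. When $T$ is hit, we then have $\Delta_n(g_n)\ge cn^\beta$. □

## Conclusion

The estimator that reuses its samples is asymptotically normal, with the optimal variance, for every Borel function satisfying (0.1) and (H$_{p_2}$). This contains Theorem 2.3 of [8] and, under the moment assumption of that theorem, answers the question of asymptotic normality raised there for functions of bounded variation. For $d\ge3$, condition (H$_p$) guarantees the central limit theorem if and only if $p\ge(1+\sqrt{17})/2$. It guarantees the strong law for all $d\ge d'\ge2$ if and only if $p\ge(3+\sqrt{41})/4$.

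Two points are not settled here. When $d'=1$ and $f$ is not diffuse, we obtain convergence in probability and asymptotic normality, but not almost sure convergence. Also, smaller exponents may suffice in particular dimensions not covered by Theorem 3.1, such as $d=d'\le2$.

## References

[1] Arouna, B. (2004). Adaptative Monte Carlo method, a variance reduction technique. *Monte Carlo Methods Appl.* **10** 1–24.

[2] Badouraly Kassim, L., Lelong, J. and Loumrhari, I. (2013). Importance sampling for jump processes and applications to finance. arXiv:1307.2218.

[3] Chen, Q., Syrgkanis, V. and Austern, M. (2022). Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.

[4] Delyon, B. and Portier, F. (2018). Asymptotic optimality of adaptive importance sampling. *Adv. Neural Inf. Process. Syst.* **31** 3134–3144.

[5] Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015). Generalization in adaptive data analysis and holdout reuse. *Adv. Neural Inf. Process. Syst.* **28**.

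[6] Esseen, C. G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* **5** 210–216.

[7] Halász, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. *Period. Math. Hungar.* **8** 197–211.

[8] Jourdain, B. and Lelong, J. (2009). Robust adaptive importance sampling for normal random vectors. *Ann. Appl. Probab.* **19** 1687–1718. arXiv:0811.1496.

[9] Kebaier, A. and Lelong, J. (2015). Coupling importance sampling and multilevel Monte Carlo using sample average approximation. arXiv:1510.03590.

[10] Lapeyre, B. and Lelong, J. (2010). A framework for adaptive Monte-Carlo procedures. arXiv:1001.3551.

[11] Peres, Y., Schlag, W. and Solomyak, B. (2000). Sixty years of Bernoulli convolutions. In *Fractal Geometry and Stochastics II* 39–65. Birkhäuser, Basel.

[12] Skovgaard, I. M. (1990). On the density of minimum contrast estimators. *Ann. Statist.* **18** 779–789.

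[13] Stein, E. M. and Wainger, S. (2001). Oscillatory integrals related to Carleson's theorem. *Math. Res. Lett.* **8** 789–800.

[14] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press, Cambridge.
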